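\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\al}{\boldsymbol{\alpha}}

\begin{document}

\begin{center}
{\large\bf Sterile neutrinos with arbitrary decays\\ creating a bounded LSND effect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\centerline{\bf Abstract}
\vspace{0.3cm}

The usual bounds on the LSND effect are quadratic in the disappearance
probabilities, and they fail if the heavy neutrinos decay into light ones. We
derive the bound that replaces them for any number of narrow heavy neutrinos
with arbitrary Lorentz-invariant decays, including cascades and CP violation.
For a cross section proportional to $E^2$, and to first order in the averaged
disappearance probabilities $\cD_\alpha$, the appearance rate is at most
$\cD_\mu/3$. The constant is optimal, and it is unchanged when the regenerated
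muon neutrinos are counted. For one sterile neutrino whose new interactions
involve only gauge singlets, the optimal bound is
$\cD_e\cD_\mu/[3(\cD_e+\cD_\mu+\cD_\tau)]$. For two, we construct a model that
approaches $\cD_\mu/3$ in the antineutrino channel, while $\cD_e$ tends to zero
and $\nu_\mu\to\nu_e$ vanishes at every distance.

\vspace{0.5cm}
\noindent PACS numbers: 14.60.Pq, 14.60.St, 13.35.Hb.

\vspace{0.3cm}

\newpage

Disappearance experiments restrict the LSND effect \cite{LSND} because, with one
stable sterile neutrino, its amplitude is the product $4|U_{e4}|^2|U_{\mu4}|^2$
\cite{BGG}. Kr\'olikowski \cite{K} showed that, for the nearly bimaximal texture
rotated in the 14 plane, this amplitude is $s_{14}^4/2$ (at $s_{13}=0$), and that
Chooz limits it to $1.3\times10^{-3}$. The product relation extends approximately
to each mass splitting of a $3+N$ scheme \cite{GZ}, and MicroBooNE has now
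excluded the explanation by one stable state at 95\% CL \cite{MB}. If the heavy
states decay into light neutrinos, however, the appearance rate can be linear in
$|U_{\mu4}|^2$ \cite{PPS}. This possibility has been examined model by model
\cite{PPS,GPPS,DEKM,HKZ}, and general evolution equations for it are available
\cite{LOW}. We know of no relation between appearance and disappearance that is
optimal over all decay schemes. In this note we derive one.

Consider three active and $N$ sterile neutrinos in vacuum, with $N$ arbitrary. A
one-particle state of energy $E$ evolves over the distance $L$ by the matrix
\begin{equation}\label{S}
S(t)=e^{-iHt},\qquad H=M^2-\frac{i}{2}\,G,\qquad t=\frac{L}{2E},
\end{equation}
where $M^2$ is Hermitian and $G\ge0$. These two matrices need not commute, and
$\|S(t)\|\le1$. We work in the flavor basis, where CPT invariance gives $H^T$ for
antineutrinos. A bar marks antineutrino quantities. We make the approximations
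customary in such studies \cite{PPS,DEKM,HKZ}:
\begin{enumerate}
\item[(i)] Three light states are stable and effectively massless, so that $S=1$
on their span. The $N$ heavy states span its orthogonal complement. We split
$\nu_\alpha=\ell_\alpha+h_\alpha$ accordingly, and put
$a_\alpha=\|h_\alpha\|^2=\sum_{j\ge4}|U_{\alpha j}|^2$.
\item[(ii)] The heavy states are narrow, ultrarelativistic, spin-$\frac12$
particles. Interference in their decays is kept between nearly degenerate states
and dropped otherwise, so each decay has a definite parent mass.
\item[(iii)] The decay products move along the beam. The undecayed beam, the
light daughters and the heavy secondaries add incoherently in the detector.
\end{enumerate}
Apart from Lorentz invariance, nothing is assumed about the decays. They may have
any multiplicity, pass through new particles of any spin, and violate CP or
lepton number.

The probabilities of decay and of disappearance are
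\begin{equation}
p_\alpha(t)=1-\|S(t)\nu_\alpha\|^2\le a_\alpha,\qquad
D_\alpha(t)=1-|\langle\nu_\alpha|S(t)\nu_\alpha\rangle|^2=\bar D_\alpha(t),
\end{equation}
and $\cD_\alpha$ denotes the long-distance average of $D_\alpha(t)$. A daughter
with the energy fraction $x$ is detected with the relative weight
$w(x)=\sigma(xE)/\sigma(E)$. We suppose that
\begin{equation}\label{star}
w(x)/x\quad\text{is nondecreasing on }(0,1].
\end{equation}
This covers $\sigma\propto E$ and $\sigma\propto E^2$, with or without a
threshold. Let $R_{\alpha\beta}(t)$ be the number of events of flavor $\beta$ in
a beam of flavor $\alpha$, divided by the number expected for complete conversion
without energy loss. Without decays it is the ordinary oscillation probability.

We will show that, for neutrinos and antineutrinos alike and at every $t$,
\begin{equation}\label{main}
R_{\mu e}(t)\le \frac{Y_*\,\cD_\mu}{2-a_\mu}+4a_ea_\mu,\qquad
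Y_*=2\int_0^1w(x)\,dx .
\end{equation}
Here $\cD_\mu$ may be replaced, for any integer $K\ge1$, by a combination of
disappearance probabilities at finite baselines,
\begin{equation}\label{Z}
Z_K(t)=\frac{2}{K^2}\sum_{k=1}^K k\,D_\mu(kt).
\end{equation}
The last term of Eq.~(\ref{main}) is the familiar oscillation amplitude. The
first term is new, and its coefficient $Y_*$ cannot be lowered for any $w$. For
$w=x^2$, which approximates inverse beta decay, we get
\begin{equation}\label{third}
R_{\mu e}\lesssim \tfrac13\,\cD_\mu .
\end{equation}
Throughout, $\lesssim$ and $\gtrsim$ indicate that terms of second order in the
$a_\alpha$ are omitted.

We begin by separating the three contributions to $R_{\mu e}$. Put
$\|Sh_\mu\|=u\sqrt{a_\mu}$, so that $0\le u\le1$ and $p_\mu=a_\mu(1-u^2)$. Since
$\langle\ell_e|\ell_\mu\rangle=-\langle h_e|h_\mu\rangle$, the undecayed beam
contributes
\begin{equation}
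|\langle h_e|(S-1)h_\mu\rangle|^2\le a_ea_\mu(1+u)^2 .
\end{equation}
A heavy secondary interacts as $\nu_e$ with probability at most $a_e$. Also
$w(x)\le x$ by Eq.~(\ref{star}), and the energy fractions of the particles
present at a given distance add up to at most 1. So the heavy secondaries
contribute at most $a_ep_\mu$. These two contributions together do not exceed
$2a_ea_\mu(1+u)\le4a_ea_\mu$.

For the light daughters, let $Y_\beta$ be the mean value of $\sum_iw(x_i)$ per
primary decay, the sum running over the daughters of species $\beta$ in the
\emph{completed} cascade. A species is specified by the helicity and by the
flavor with which the daughter interacts. The light daughters that reach the
detector are among those counted in this way, so
\begin{equation}\label{split}
R_{\mu e}(t)\le Y_e\,p_\mu(t)+4a_ea_\mu ,
\end{equation}
where $Y_e$ is averaged over the primary decays occurring before $t$. It remains
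to bound $Y_e$ and $p_\mu$.

To bound $Y_e$, go to the rest frame of a parent of mass $m$, and let
$\mathbf n$ be the beam direction. Denote by $\xi$ the final configuration of the
cascade, that is, the species and four-momenta $(E_j,\mathbf k_j)$ of all its
particles. Summed over the remaining spins, the probability of $\xi$ is the
expectation value of a positive $2\times2$ matrix in the spin state of the
parent. For a parent of definite helicity it therefore has the form
\begin{equation}\label{dist}
\rho(\xi)\,[1+\al(\xi)\cdot\mathbf n]\,d\xi,\qquad |\al|\le1,\qquad
\int\rho\,d\xi=1 .
\end{equation}
By rotation invariance, $\rho$ is a scalar, $\al$ is a vector, and $Y_\beta$ does
not depend on $\mathbf n$. We may thus average over $\mathbf n$ at fixed $\xi$.

A light daughter $i$ emitted in the direction $\mathbf u_i$ has the laboratory
energy fraction
\begin{equation}
x_i=y_iz_i,\qquad y_i=\frac{2E_i}{m},\qquad
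z_i=\frac{1+\mathbf u_i\cdot\mathbf n}{2}.
\end{equation}
Here $y_i\le1$, because the rest of the final state has the invariant mass square
$m^2-2mE_i\ge0$. In the average over $\mathbf n$, the variable $z_i$ is uniform
on $[0,1]$. The azimuthal average around $\mathbf u_i$ turns
$\al\cdot\mathbf n$ into $c_i(2z_i-1)$, where $c_i=\al\cdot\mathbf u_i$ lies in
$[-1,1]$. Allow each species its own weight $w_\beta$. Equation~(\ref{star})
gives $w_\beta(yz)\le y\,w_\beta(z)$, and hence
\begin{align}
\big\langle(1+\al\cdot\mathbf n)\,w_\beta(x_i)\big\rangle_{\mathbf n}
&=\int_0^1\big[(1+c_i)z+(1-c_i)(1-z)\big]\,w_\beta(y_iz)\,dz\nonumber\\
&\le\frac{y_i(1+c_i)}{2}\,f^+_\beta+\frac{y_i(1-c_i)}{2}\,f^-_\beta ,
\label{one}
\end{align}
with
\begin{equation}
f^+_\beta=\int_0^1 2z\,w_\beta(z)\,dz,\qquad
f^-_\beta=\int_0^1 2(1-z)\,w_\beta(z)\,dz .
\end{equation}

Now four-momentum conservation gives $\sum_j(E_j\pm\al\cdot\mathbf k_j)=m$. Every
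term of this sum is nonnegative, since $|\al|\le1$. Keeping only the light
daughters, we find for each $\xi$ the two constraints
\begin{equation}\label{cone}
\sum_i\frac{y_i(1+c_i)}{2}\le1,\qquad \sum_i\frac{y_i(1-c_i)}{2}\le1 .
\end{equation}
Multiply Eq.~(\ref{one}) by any $\lambda_\beta\ge0$, sum over the daughters, and
integrate with $\rho\,d\xi$. The result is
\begin{equation}\label{yield}
\sum_\beta\lambda_\beta Y_\beta\le
\max_\beta\,(\lambda_\beta f^+_\beta)+\max_\beta\,(\lambda_\beta f^-_\beta).
\end{equation}
In particular, $Y_e\le f_e^++f_e^-=Y_*$, however many daughters there are. For
$w=x^2$ we have $f^+=1/2$, $f^-=1/6$ and $Y_*=2/3$. For comparison, the
helicity-conserving two-body decay, whose spectrum is $2x$ \cite{PPS,HKZ}, has
$Y_e\le1/2$.

Next we bound the decay probability, omitting the flavor index for a moment. The
vector $\nu$ is real in the flavor basis, so
$\|S^\dagger\nu\|^2=\|S^T\nu\|^2=1-\bar p$. The Schwarz inequality applied to
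$\langle\nu|S^2\nu\rangle=\langle S^\dagger\nu|S\nu\rangle$ gives
\begin{equation}\label{double}
1-D(2t)\le[1-p(t)]\,[1-\bar p(t)] .
\end{equation}

At large $t$, both $p$ and $\bar p$ increase to the same limit $b$. Indeed, an
eigenvector $\psi$ of $H$ with a real eigenvalue has
$\langle\psi|G\psi\rangle=0$. Hence $G\psi=0$, and $\psi$ is also an eigenvector
of $H^\dagger$. The orthogonal projector $\Pi$ on the span of these vectors thus
commutes with $H$, and the complementary subspace decays completely. For
antineutrinos the projector is $\Pi^T$, so in both cases
$b=1-\langle\nu|\Pi\nu\rangle$. Equation~(\ref{double}) then yields
\begin{equation}\label{plateau}
\cD\ge b(2-b),\qquad\text{whence}\qquad
p(t),\ \bar p(t)\le b\le\frac{\cD}{2-a}.
\end{equation}
Together with Eqs.~(\ref{split}) and (\ref{yield}), this proves
Eq.~(\ref{main}).

For finite baselines we use the idea of linear prediction \cite{GS}. Put
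$C=S(t)\otimes S(t)^*$ and $v=\nu\otimes\nu$. Then $\|C\|\le1$,
$\|Cv\|=1-p$, and $\langle v|C^kv\rangle=1-D(kt)\equiv P_k$. Define
$\phi_n=\sum_{k=0}^{n-1}(C^\dagger)^kv$. From $\phi_{n+1}=v+C^\dagger\phi_n$ we
get $\|\phi_{n+1}\|^2\le1+2\sum_{k=1}^nP_k+\|\phi_n\|^2$. Therefore
\begin{equation}
\|\phi_K\|^2\le K+2\sum_{k=1}^K(K-k)P_k,\qquad
\langle\phi_K|Cv\rangle=\sum_{k=1}^KP_k ,
\end{equation}
and so
\begin{equation}\label{pred}
0\le\Big\|Cv-\frac{\phi_K}{K}\Big\|^2
\le(1-p)^2+\frac1K-\frac{2}{K^2}\sum_{k=1}^KkP_k=Z_K-p(2-p).
\end{equation}
Thus $p\le Z_K/(2-a)$. The same holds for $\bar p$, because $S\to S^T$ leaves the
$P_k$ unchanged. This proves Eq.~(\ref{main}) with $Z_K$ in place of $\cD_\mu$.

This form of the bound is linear in $D_\mu$, so it survives averaging over the
energy and the production point. A common limit on $D_\mu$ at the baselines
$L,2L,\dots,KL$ may stand in for $\cD_\mu$, at the cost of a factor $1+1/K$. If
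$p=\bar p$, Eq.~(\ref{double}) shows that the single value $D_\mu(2t)$ suffices,
at no cost. Note that Eqs.~(\ref{double}) and (\ref{pred}) use only
Eq.~(\ref{S}) and CPT invariance, so they remain exact when the three-flavor
splittings are included in $H$.

One might try to hide the disappearance by letting the cascade return muon
neutrinos to the beam. Consider therefore the total rate $R_{\mu\mu}$ of events
of the original species, daughters included, for a cross section proportional to
$E$. Beyond all decay lengths, Eq.~(\ref{double}) and the above estimate for the
heavy secondaries give
\begin{equation}
R_{\mu\mu}(\infty)\le(1-b)^2+b\,Y_\mu+a_\mu b .
\end{equation}
Here $Y_\beta$ is averaged over all decays, and $R_{\mu\mu}(\infty)$ means the
upper limit if the rate keeps oscillating. Since the yield of light daughters
only accumulates with distance, $R_{\mu e}(t)\le b\,Y_e+4a_ea_\mu$ for every $t$.

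Take $w_e=x^2$, $\lambda_e=3$ and $w_\mu=x$, $\lambda_\mu=1$. The pairs
$(\lambda f^+,\lambda f^-)$ are $(\frac32,\frac12)$ and $(\frac23,\frac13)$, so
Eq.~(\ref{yield}) gives $3Y_e+Y_\mu\le2$. With $b\le a_\mu$ we obtain the sum
rule
\begin{equation}\label{sum}
3R_{\mu e}(t)+R_{\mu\mu}(\infty)\le1+2a_\mu^2+12a_ea_\mu ,
\end{equation}
in which both rates refer to the same beam. Thus Eq.~(\ref{third}) holds, with
the same constant, for the deficit that remains after regeneration.

In the case of one sterile neutrino $\nu_s$, the electron channel also bounds the
effect, provided the new interactions contain only gauge-singlet fields. The two
light states orthogonal to $\nu_s$ then take no part in these interactions. Every
light daughter is therefore emitted in the state $\ell_s/\|\ell_s\|$, as in
Ref.~\cite{DEKM}. With $A=a_e+a_\mu+a_\tau$, unitarity gives $\|\ell_s\|^2=A$ and
$|\langle\nu_e|\ell_s\rangle|^2=a_e(1-A)$. Applying Eq.~(\ref{yield}) to this one
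species, we get $Y_e\le Y_*a_e/A$, and so
\begin{equation}\label{N1}
R_{\mu e}\le Y_*\,\frac{a_ea_\mu}{a_e+a_\mu+a_\tau}+4a_ea_\mu .
\end{equation}
For $N=1$ we have $\cD_\alpha=2a_\alpha+O(a_\alpha^2)$. Hence, for $w=x^2$,
\begin{equation}\label{harm}
R_{\mu e}\lesssim\frac13\,\frac{\cD_e\cD_\mu}{\cD_e+\cD_\mu+\cD_\tau}.
\end{equation}
The texture of Ref.~\cite{K} with $s_{13}=0$ has
$a_e=2a_\mu=2a_\tau=s_{14}^2/2$, so Eq.~(\ref{N1}) becomes
\begin{equation}
R_{\mu e}\le\frac{1}{12}\,s_{14}^2+\frac12\,s_{14}^4 .
\end{equation}
The second term is the amplitude found there. The first is the most that any
decay scheme can add, and it is the larger of the two for $s_{14}^2<1/6$.

To see that Eq.~(\ref{harm}) is optimal, let the heavy state be a Dirac particle
of mass $m$. Couple a scalar $\Phi$, of lepton number 2 and mass square $rm^2$
with $r<1$, to two left-handed $\nu_s$ fields. At lowest order the only decay
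chain is
\begin{equation}\label{chain}
\nu_4\to\Phi+\bar\ell_s,\qquad\Phi\to\ell_s+\ell_s .
\end{equation}
This is the cascade of Ref.~\cite{DEKM}, modified so that both daughters of the
scalar have the lepton number of the beam. The scalar carries an energy fraction
$x_\Phi\ge r$, and each of its daughters is uniform on $[0,x_\Phi]$. Their total
weight is therefore at least
\begin{equation}\label{Yr}
Y(r)=2\int_0^1w(rz)\,dz,\qquad Y(r)\to Y_*\quad\text{as }r\to1 .
\end{equation}
Once the decays are complete, $R_{\mu e}\ge Y(r)(1-A)\,a_ea_\mu/A$. This
approaches the right side of Eq.~(\ref{harm}) for small mixing and $r\to1$.

With two sterile neutrinos the bound from the electron channel is lost, and so is
any bound on $\bar R_{\mu e}$ from $R_{\mu e}$. Palomares-Ruiz, Pascoli and
Schwetz \cite{PPS} observed that CP violation in the decays of two nearly
degenerate states can suppress the neutrino signal. We now show that the
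suppression can be complete at every distance while the antineutrino signal
approaches the bound (\ref{main}). The mechanism is the one-way coupling known
from cascaded quantum systems \cite{GC}.

Take left-handed singlets $s_1,s_2$ and right-handed singlets $N_1,N_2$, and put
\begin{equation}
n_1=\sqrt{1-a_\mu}\,s_1+\sqrt{a_\mu}\,\nu_\mu,\qquad
n_2=\sqrt{1-a_e}\,s_2+\sqrt{a_e}\,\nu_e ,
\end{equation}
\begin{equation}
-\mathcal L=\bar N_a\mathcal M_{ab}\,n_b+\frac g2\,\Phi^\dagger\,\overline{s_2^c}\,s_2
+\varphi\,\bar\chi\,(g_1N_1+g_2N_2)+\text{h.c.}
\end{equation}
The couplings are real, and the mass terms involving $\nu_e,\nu_\mu$ come from
ordinary Higgs couplings. The left-handed fermion $\chi$ and the scalar $\varphi$
are massless singlets that carry a conserved dark charge and are not detected.
The three left-handed neutrino fields orthogonal to $n_1,n_2$ stay massless. We
take $\mathcal M$ close to $m$ times the unit matrix and work at lowest order in
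the couplings.

Only $n_2$ decays through the chain (\ref{chain}), now with $\ell_e$ in place of
$\ell_s$. This adds some $\gamma>0$ to $G_{22}$. The invisible decay into
$\chi\varphi^*$ adds to $G$ a matrix proportional to $g_ag_b$. For any
$0<\kappa<2$ we can choose $g_1$, $g_2$ and the renormalized
$M^2=\mathcal M^\dagger\mathcal M$ so that, in the basis $(n_1,n_2)$,
\begin{equation}
G=\gamma\begin{pmatrix}0&0\\0&1\end{pmatrix}
+\gamma\begin{pmatrix}\kappa&\sqrt\kappa\\\sqrt\kappa&1\end{pmatrix},\qquad
M^2=m^2+\frac{\gamma\sqrt\kappa}{2}\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\end{equation}
Then
\begin{equation}\label{tri}
H=m^2-i\gamma\begin{pmatrix}\kappa/2&\sqrt\kappa\\0&1\end{pmatrix}.
\end{equation}

The heavy part of a $\nu_\mu$ is $\sqrt{a_\mu}\,n_1$, which is an eigenvector of
$H$. It never acquires an $n_2$ component. So no $\Phi$ is produced, the
oscillation amplitude into $\nu_e$ is zero, and
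\begin{equation}\label{zero}
R_{\mu e}(t)=0\quad\text{for all }t .
\end{equation}
A $\bar\nu_\mu$ evolves instead with $H^T$. Starting from $(1,0)$, its second
component is
\begin{equation}
\psi_2(t)=-\sqrt\kappa\;e^{-im^2t}\,
\frac{e^{-\kappa\gamma t/2}-e^{-\gamma t}}{1-\kappa/2},\qquad\text{so that}\qquad
\gamma\int_0^\infty|\psi_2|^2\,dt=\frac{2}{2+\kappa}.
\end{equation}
This integral is the fraction of the heavy part that enters the visible chain.
Both heavy states decay and no muon neutrinos are regenerated. Hence
\begin{equation}
\cD_\mu=a_\mu(2-a_\mu),\qquad \cD_e=a_e(2-a_e),\qquad
\bar R_{\mu e}(\infty)\ge\frac{2(1-a_e)}{2+\kappa}\,Y(r)\,a_\mu .
\end{equation}
For $\kappa\to0$, $a_e\to0$ and $r\to1$, the last expression tends to
$Y_*\cD_\mu/(2-a_\mu)$. So the coefficient in Eq.~(\ref{main}) is optimal for
every $w$ and every $a_\mu$, and the sum rule (\ref{sum}) is saturated at first
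order. We do not claim optimality of Eq.~(\ref{Z}) at finite $K$.

All decay rates in $t$ scale as $m^2$ at fixed dimensionless parameters. At a
given $L/E$ the above limits require a growing $m$, so the condition $m\ll E$
restricts how closely a real experiment can approach them. The triangular form
(\ref{tri}) is a tuning, and we have not confronted the model with laboratory or
cosmological limits. It does show that the $\nu_\mu$ part of a beam need not give
any appearance signal. The limits derived from MicroBooNE for a single decaying
state \cite{HKZ} therefore do not carry over to general decay schemes.

Finally, consider LSND itself. Its source emits equal numbers of $\bar\nu_\mu$,
$\nu_\mu$ and $\nu_e$, and the decays may turn any of them into $\bar\nu_e$.
Equations~(\ref{yield}) and (\ref{plateau}) apply to all three. With
$\epsilon=E/(52.8\ \text{MeV})$, their spectra are $2\epsilon^2(3-2\epsilon)$, a
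line at $\epsilon=0.564$, and $12\epsilon^2(1-\epsilon)$, respectively. We
idealize the detector by $\sigma=\epsilon^2$ for $\epsilon>0.4$ and $\sigma=0$
otherwise. Then the number of events per decay is at most
\begin{equation}
Y_*\,\sigma=\frac23\Big(\epsilon^2-\frac{0.4^3}{\epsilon}\Big),\qquad \epsilon>0.4 .
\end{equation}
Elementary integration over the three spectra gives $0.295$, $0.136$ and $0.200$,
against $0.524$ for complete $\bar\nu_\mu\to\bar\nu_e$ conversion. The ratios are
$0.56$, $0.26$ and $0.38$. Since $p_\alpha,\bar p_\alpha\lesssim\cD_\alpha/2$,
the quantity that LSND reports as a transition probability obeys
\begin{equation}\label{lsnd}
P_{\rm LSND}\lesssim0.41\,\cD_\mu+0.19\,\cD_e .
\end{equation}

The measured value is $(2.64\pm0.67\pm0.45)\times10^{-3}$ \cite{LSND}. The last
term of Eq.~(\ref{lsnd}) comes from $\nu_e\to\bar\nu_e$ conversion, which
searches for solar antineutrinos strongly constrain \cite{HP}. If this conversion
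is negligible, the central value requires $\cD_\mu\gtrsim0.64\%$. If only the
$\bar\nu_\mu$ flux contributes, it requires $\cD_\mu\gtrsim0.94\%$. For one
sterile neutrino with singlet interactions the yields carry the extra factor
$a_e/A$. Then, whatever the conversions,
$P_{\rm LSND}\lesssim(0.82\,a_\mu+0.38\,a_e)\,a_e/A\le0.82\,a_e$, which requires
$|U_{e4}|^2\gtrsim3\times10^{-3}$. These numbers refer to the idealized response
and are not a fit. The MINOS/MINOS+ limit at large masses corresponds to
$\cD_\mu$ of about 3\% \cite{MINOS,HKZ}, so it does not yet exclude the class.

In conclusion, two possibilities remain if the LSND excess is due to
$\bar\nu_e$'s originating from the muon neutrinos and antineutrinos of the
source. \emph{Either} these muon neutrinos disappear at a level of about $0.6\%$
or more, or the oscillation term $4a_ea_\mu$ supplies a sizeable part of the
signal and the usual product bounds apply to that part. \emph{Or} the explanation
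lies outside the class of narrow sterile neutrinos that mix and decay in vacuum,
and involves, for instance, new matter effects or new interactions at the source.
Within this class no choice of multiplicities, cascades or CP phases can weaken
Eq.~(\ref{main}). With two or more sterile states, electron disappearance and
$\nu_\mu\to\nu_e$ appearance can both be evaded, whereas muon disappearance
cannot. A measurement of the absolute muon neutrino rate to a few parts per
thousand would thus test all these decay schemes at once, complementing the
direct antineutrino search at JSNS$^2$.

\begin{thebibliography}{99}

\bibitem{LSND} A.~Aguilar {\it et al.} (LSND), Phys. Rev. D {\bf 64}, 112007
(2001).

\bibitem{BGG} S.~M.~Bilenky, C.~Giunti and W.~Grimus, Eur. Phys. J. C {\bf 1},
247 (1998); N.~Okada and O.~Yasuda, Int. J. Mod. Phys. A {\bf 12}, 3669 (1997).

\bibitem{K} W.~Kr\'olikowski, {\it Sterile neutrino creating a reduced LSND
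effect}, preprint IFT--01/21 (June 2001).

\bibitem{GZ} C.~Giunti and E.~M.~Zavanin, arXiv:1508.03172.

\bibitem{MB} MicroBooNE Collaboration, arXiv:2512.07159.

\bibitem{PPS} S.~Palomares-Ruiz, S.~Pascoli and T.~Schwetz, hep-ph/0505216.

\bibitem{GPPS} A.~de Gouv\^ea, O.~L.~G.~Peres, S.~Prakash and G.~V.~Stenico,
arXiv:1911.01447.

\bibitem{DEKM} M.~Dentler, I.~Esteban, J.~Kopp and P.~Machado, arXiv:1911.01427.

\bibitem{HKZ} M.~Hostert, K.~J.~Kelly and T.~Zhou, arXiv:2406.04401.

\bibitem{LOW} M.~Lindner, T.~Ohlsson and W.~Winter, hep-ph/0103170;
J.~M.~Berryman, A.~de Gouv\^ea, D.~Hern\'andez and R.~L.~N.~Oliveira,
arXiv:1407.6631; J.~Kopp and G.~A.~Parker, arXiv:2604.09776.

\bibitem{GS} U.~Grenander and G.~Szeg\H{o}, {\it Toeplitz Forms and Their
Applications} (University of California Press, 1958).

\bibitem{GC} C.~W.~Gardiner, Phys. Rev. Lett. {\bf 70}, 2269 (1993);
H.~J.~Carmichael, Phys. Rev. Lett. {\bf 70}, 2273 (1993).

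\bibitem{HP} M.~Hostert and M.~Pospelov, arXiv:2008.11851.

\bibitem{MINOS} P.~Adamson {\it et al.} (MINOS+), Phys. Rev. Lett. {\bf 122},
091803 (2019).

\end{thebibliography}

\end{document}
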